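# Eliminating Shared Knowledge Biases under Arbitrary Information Structures

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a two-stage mechanism that aggregates the information of a small group regardless of how it overlaps. Each player names a single number in a guessing game with random weights, sees the other numbers, and then makes a forecast. For every finite information structure and any risk attitudes, the game almost surely has a unique equilibrium outcome. In it, every forecast equals the posterior given the complete belief hierarchies of all the players. This is the omniscient posterior whenever the evidence consists of conditionally independent pieces, however they are shared. In general, no finite mechanism does better in its worst equilibrium, and neither one stage of bounded-dimensional reports nor beliefs of bounded order can match it. We also give a one-stage variant that always yields the most accurate product of individual reports.

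## Introduction

People who forecast the same event usually draw on some of the same evidence. An organizer who combines their forecasts as if they were independent counts that evidence several times, and may do worse than if she had asked nobody. She seldom knows who has seen what, so the correction must come from the participants.

Chen, Fine and Huberman [1] obtained such a correction from a matching game in which players report their public information. Their method requires each player to split what he knows into a private part and a public part, the latter being identical to that of some other player. The truthful equilibrium of their game is also only one among infinitely many.

Later work has mostly relied on predictions of other people's reports. These identify the right answer in large crowds under various assumptions [2, 3, 4]. Small groups are harder. For two conditionally independent forecasters, Kong [5] showed that asking for the expectation of the peer's forecast leaves a positive worst-case error, which disappears as the order of the expectations goes to infinity. Frongillo, Monroe, Neyman and Waggoner [6] achieved exact aggregation with one query per expert when the target is a sum of independent terms, each seen by some of the experts. They left correlated signals open. Repeated public forecasts can take arbitrarily many rounds to settle [7], and Ostrovsky's theorem [8] guarantees aggregation for separable securities in the limit of infinitely many trades.

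There is also a known ceiling. Signals that induce the same hierarchy of beliefs cannot be told apart by incentives, whereas distinct hierarchies can be [9, 10, 11]. The 2021 version of [4] uses full hierarchies to aggregate information in finite groups. These constructions collect beliefs level by level, so their messages grow with the depth required.

In this paper we show that the ceiling can be reached, on every finite information structure, with one number and one forecast per player. The main step is a fixed game with analytic payoffs whose unique solution reveals each player's whole hierarchy.¹ The closest idea that we know of comes from graph neural networks, where one-dimensional analytic features can simulate any finite number of rounds of color refinement [12, 13]; see also [14] for a link with Schanuel's conjecture. The arguments of [12, 13] proceed layer by layer. An equilibrium is a fixed point and has no first layer, so we use a different argument, based on a transcendence theorem of Ax [15].

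We begin by recalling the earlier scheme, and then describe the guessing game and the aggregation stage. After defining the benchmarks we state the results, all of which are theoretical. The proofs are in the appendices.

---

¹ A hierarchy could be packed into the digits of a real number, using a discontinuous payoff. No such code is used here. A player simply reports the expected value of an explicit smooth quantity.

### Correcting for Public Information

There are $N\ge2$ states and $M\ge2$ players. The true state is $\theta$, and player $i$ observes a signal $x_i$ from a finite set. The joint distribution $P$ of $\theta$ and $x=(x_1,\dots,x_M)$ is called the information structure. It is common knowledge among the players and unknown to the organizer. Signals cannot be verified, but the state is eventually revealed.

In [1], player $i$ reports his posterior $p_i$ and the posterior $q_i$ based on his public information alone. The general correction proposed there is

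$$\text{forecast}(s)\ \propto\ \prod_{i}\left(\frac{p_{is}}{q_{is}}\right)^{\beta_i},\tag{1}$$

where the exponents $\beta_i$ are estimated in a preliminary market and adjust for risk attitudes.

Two difficulties remain. The matching game that elicits $q_i$ is in equilibrium at any common report, informative or not. Moreover, a suitable $q_i$ need not exist, as when a player shares one observation with one colleague and a second with another. In the mechanism below we place no restriction on $P$.

### Identifying Shared Information

The organizer draws $MN$ weights $w_{is}$ independently and uniformly from $(0,1/6)$, one for each player and state, and announces them. The players then simultaneously name numbers $a_i\in[0,1]$. Player $i$ tries to come close to the target

$$Z_i=w_{i\theta}\,\exp\Big(\frac1{M-1}\sum_{j\ne i}a_j\Big).\tag{2}$$

This is a nonlinear relative of the beauty contest of Morris and Shin [16]. Unlike a matching game, it ties each guess to the state. The weights are small enough that best replies form a contraction, which leaves the players nothing to coordinate on.

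To see informally why the guesses are revealing, expand the exponential. To first order in the weights, a player's guess is a random projection of his own forecast. The second-order term involves his joint beliefs about the state and the others' forecasts, and higher terms reach higher orders of belief. The difficulty is that many different beliefs contribute to each term and might cancel. Lemma 3 in Appendix I shows that they never cancel in all terms at once.

### Aggregating Information

The numbers are published, and each player submits a bet $b_i$, which is a probability vector on the states. Let $e_\theta$ be the unit vector of the true state. Player $i$ wins a fixed prize with probability

$$1-\tfrac12(a_i-Z_i)^2-\tfrac14\|b_i-e_\theta\|^2.\tag{3}$$

The group's forecast is the bet of player 1. As we shall see, all the bets agree.

Paying in chances of a prize is a standard device [17]. Every player who prefers a higher chance to a lower one maximizes the expectation of (3), so risk attitudes need not be measured. Notice also that a player gains nothing by misleading the others in the first stage, because their bets do not enter his payoff.

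We also consider a variant in which nothing is published, called the *sealed pool*. Each player submits one strictly positive probability vector $r_i$, and the organizer computes

$$q(s)=\frac{\prod_i r_{is}}{\sum_{s'}\prod_i r_{is'}}.\tag{4}$$

Every player is paid $c_1+c_2\log q(\theta)$, with $c_2>0$. Since it is the pooled forecast that is scored, a player who repeats what others contribute lowers his own pay.

### Analysis

As in [1], the first benchmark is the omniscient distribution $p^*=P(\theta\mid x)$, and we write $KL(p,q)=\sum_s p_s\log(p_s/q_s)$. This benchmark cannot always be guaranteed. If two players hold independent fair bits and the state is their parity, no payment gives either of them a reason to act on his bit when the other does not.

The second benchmark takes this into account. Call all signals of a player equivalent at order 0. Call two of his signals equivalent at order $k+1$ if they give the same conditional distribution to the state together with the order-$k$ classes of the other players. Order 1 thus records forecasts, order 2 records joint beliefs about the state and the others' forecasts, and so on. The partitions become finer with $k$ and eventually stop changing. Let $T_i$ be the final class of $x_i$, which represents player $i$'s *belief hierarchy*. With $T=(T_1,\dots,T_M)$, define

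$$\pi=P(\theta\mid T).\tag{5}$$

A loss function for forecasts is *proper* if its expectation is minimized by reporting the true distribution. The quadratic and logarithmic losses are examples.

### Results

Our main result is that the two-stage mechanism always delivers $\pi$.

*Theorem 1:* Fix any finite information structure. With probability one over the weights, the two-stage game has a Bayesian Nash equilibrium, and in every such equilibrium, pure or mixed,

$$b_1=\dots=b_M=\pi$$

with probability one. The same conclusion holds for all rationalizable strategies.

The weights may be fixed once and for all if the probabilities in $P$ are rational, as in urn experiments. There are only countably many such structures, so almost every choice of weights works for all of them simultaneously.

*Corollary:* The forecast is the omniscient distribution $p^*$ in each of the following cases.

(a) Different signals of a player always give him different posteriors on the state.

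(b) The posterior factorizes, meaning that $P(s\mid x)=\psi(x)\prod_i\phi_i(x_i,s)$ for some nonnegative functions $\psi,\phi_i$.

(c) The posterior is separable in the sense of [8]. That is, there is no distribution on the possible signal profiles under which $p^*$ varies while $E[p^*\mid x_i]$ has the same value for all players and signals.

Furthermore, if the states are real numbers and $E[\theta\mid x]=\sum_i u_i(x_i)$ for some functions $u_i$, then the mean of the forecast is $E[\theta\mid x]$.

Case (b) covers conditionally independent pieces of evidence with any fixed pattern of sharing, since the likelihood of each piece can be assigned to one player who sees it. Case (a) covers the urn of [1] even when a player sees only the tally of a fixed number of draws and cannot tell which were public. The last statement covers the model of [6] for finitely valued terms, and does not need their independence.

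For generic $P$, case (a) holds and publishing ordinary forecasts is already enough, in line with [7]. Theorem 1 needs no such condition on $P$. This matters because shared evidence naturally produces different signals with the same posterior.

The next theorem shows in what sense the result cannot be improved. Part (i) is the measurability argument of Abreu and Matsushima [9], restated for forecasts.

*Theorem 2:*

(i) Consider any mechanism with finitely many strategies per player, even one designed with knowledge of $P$. It has an equilibrium whose expected loss is at least that of $\pi$, for every proper loss.

(ii) Consider a one-stage mechanism in which two players send messages in $\mathbb R^d$. Suppose the forecast is a locally Lipschitz function of the messages, which may depend measurably on a public random parameter. There is a finite structure on which $\pi=p^*$ but on which, almost surely over that parameter, no strategies produce the forecast $p^*$ with probability one.

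(iii) For every $k$ and $\varepsilon>0$ there is a structure with two players and two states on which $\pi=e_\theta$, while every forecast based on beliefs of order at most $k$ has expected quadratic loss at least $1/2-\varepsilon$.

The uniform forecast has quadratic loss $1/2$. Thus in part (iii) our mechanism names the state with certainty, while schemes of bounded order learn almost nothing. These include the predictions of peers' forecasts used in [2, 3, 4], and any set of queries of bounded order in the framework of [6].

Exact real numbers are not essential to Theorem 1. Lemma 4 shows that if the guesses are confined to a fine enough grid, every equilibrium is still at least as accurate as $\pi$. The mesh needed depends on $P$ and on the weights.

When an organizer is limited to one stage, the sealed pool offers the following guarantee. Here the signal spaces may be infinite.

*Theorem 3:* Let the players be risk neutral and use strategies with $E|\log r_{is}|<\infty$. If $q$ is the forecast in an equilibrium of the sealed pool and $q'$ is the forecast under any other strategies, then

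$$E\,KL(p^*,q')=E\,KL(p^*,q)+E\,KL(q,q').\tag{6}$$

Hence all equilibria give the same forecast, and it is the most accurate one of the form (4). An equilibrium exists if the signal sets are finite and $p^*>0$. If the posterior factorizes into positive factors $\phi_i$ with integrable logarithms, an equilibrium exists and $q=p^*$.

Subject to positivity and integrability, each player's own posterior has the form (4), and so does formula (1) for any fixed exponents. The sealed pool is therefore at least as accurate as all of them, with one report per player instead of two. It is exact for Gaussian signals whose means depend on the state and whose covariance is any fixed nonsingular matrix, because the log posterior is then linear in $x$ up to normalization. The proof applies classical ideas of Radner [18] on teams and of Csiszár [19] on projections. Comparable guarantees against additive predictors have been obtained through repeated conversation [20].

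## Conclusion and Extensions

An organizer does not need to know which information is public in order to avoid counting it twice, and the players do not need to label it. One guess and one bet per player extract everything that incentives can guarantee, with no equilibrium selection and no calibration of risk attitudes.

The results assume a common prior and players who can compute their best replies. The two-stage mechanism can also demand high precision, since hierarchies that agree up to order $k$ give guesses within $2^{-k}$ of each other. We have no uniform bound on the precision that suffices. Finding one in terms of the size of $P$, extending Theorem 1 to continuous signals, and testing both mechanisms with human subjects remain open.

## Appendix I

We use the following notation.

- The signal sets $X_1,\dots,X_M$ are finite and disjoint, with union $X$. Every signal has positive probability.
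- A subscript $-i$ denotes the profile of all players other than $i$.
- A strategy gives, for each signal, a guess and a rule that maps the others' guesses to a bet.
- A family of strategy sets, one for each signal, is *self-justifying* if each member is a best reply to some conjecture that agrees with $P$ and confines the others to their sets. Strategies in such a family are *rationalizable*. The best replies to an equilibrium form such a family, so equilibria use rationalizable strategies with probability one.
- Given a partition of each $X_i$, let $C_i$ be the cell containing $x_i$. The partitions are *stable* if, for every $i$, the distribution $P(\theta,C_{-i}\mid x_i)$ depends on $x_i$ only through $C_i$.

We rely on one outside result, statement (SP) of [15].

*Ax's theorem:* Let $g_1,\dots,g_d$ be complex formal power series in $z$ with zero constant term that are linearly independent over $\mathbb Q$. Then the field $\mathbb C(z)(g_1,\dots,g_d,e^{g_1},\dots,e^{g_d})$ has transcendence degree at least $d$ over $\mathbb C(z)$.

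*Lemma 1:* The hierarchy partitions are stable, and every stable family of partitions refines them. Moreover, $P(\theta\mid x_i,T_{-i})=\pi$ for each $i$.

Proof:

The order-1 partitions refine those of order 0. If order $k$ refines order $k-1$, the definition shows that order $k+1$ refines order $k$. By finiteness the sequence becomes constant, and this is precisely stability of the limit.

Suppose that a stable family refines the order-$k$ partitions. The others' order-$k$ classes are then functions of $C_{-i}$, so two signals in the same cell are equivalent at order $k+1$. Induction proves the second claim.

Finally, stability gives $P(\theta,T_{-i}\mid x_i)=P(\theta,T_{-i}\mid T_i)$. Conditioning on $T_{-i}$ gives the third claim. QED.

*Lemma 2:* For each signal $\xi$ there is a unique rationalizable guess $\alpha_\xi(w)$. It extends to a holomorphic function of $w$ on the polydisc $|w_{is}|<1/6$, vanishes at $w=0$, and depends on $\xi$ only through its hierarchy.

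Proof:

For $a\in\mathbb C^X$ and $\xi\in X_i$, put

$$\Phi_w(a)_\xi=\sum_{s,\,y}P(\theta=s,\,x_{-i}=y\mid x_i=\xi)\;w_{is}\exp\Big(\frac1{M-1}\sum_{j\ne i}a_{y_j}\Big).\tag{7}$$

On the closed unit disc, the exponential and its derivative are bounded by $e$. So $\Phi_w$ maps the closed unit ball of the maximum norm into itself, with Lipschitz constant at most $e/6<1/2$. Let $\alpha(w)$ be its unique fixed point there.

The iterates of $\Phi_w$ starting from $0$ are holomorphic in $w$ and converge uniformly, so $\alpha$ is holomorphic. Clearly $\alpha(0)=0$, and $0<\alpha_\xi(w)<1/2$ for positive weights. The $k$-th iterate is constant on order-$k$ classes, by induction. Hence $\alpha_\xi$ depends only on the hierarchy of $\xi$.

Now take positive weights. The guesses are simultaneous, so player $i$ can change $a_i$ and keep his betting rule without affecting the last term of (3). His guess in any best reply is therefore his conditional expectation of $Z_i$, which lies in $[0,1]$.

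In a self-justifying family, let $D$ be the supremum of $|a-\alpha_\xi|$ over all signals $\xi$ and all guesses $a$ allowed at $\xi$. Under any conjecture confined to the family, $Z_i$ differs by at most $D/2$ from the value it would take if the others played $\alpha$. The expectation of that value is $\alpha_{x_i}$. Thus $D\le D/2$, and $D=0$.

Conversely, guessing $\alpha$ and betting the resulting posterior is an equilibrium, with arbitrary bets after announcements of probability zero. QED.

*Lemma 3:* For almost every $w\in(0,1/6)^{MN}$, two signals of the same player with different hierarchies give different guesses.

Proof:

We restrict the weights to the curve

$$w_{is}=z^{k(i,s)},\qquad k(i,s)=(i-1)N+s,\qquad |z|<1/6.$$

The exponents $k(i,s)$ are distinct positive integers. Let $f_\xi(z)$ be the value of $\alpha_\xi$ on this curve. By Lemma 2 it is a nonzero convergent power series with zero constant term.

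*Step 1: independence.* Let $G$ be the additive group generated by the series $f_\xi/(M-1)$, for $\xi\in X$. It is finitely generated and torsion free, so it has a basis $g_1,\dots,g_d$ over $\mathbb Z$. This basis is linearly independent over $\mathbb Q$.

For a profile $y$ of the players other than $i$, put

$$h_i(y)=\frac1{M-1}\sum_{j\ne i}f_{y_j}\in G.$$

For $\xi\in X_i$, the fixed point equation becomes the finite sum

$$f_\xi=\sum_{s}\sum_{h\in G}P\big(\theta=s,\ h_i(x_{-i})=h\mid x_i=\xi\big)\;z^{k(i,s)}e^{h}.\tag{8}$$

Consider the field $F=\mathbb C(z)(e^{g_1},\dots,e^{g_d})$. It contains $e^h$ for every $h\in G$. By (8) it contains every $f_\xi$, and hence $g_1,\dots,g_d$. So $F$ is the field in Ax's theorem, and has transcendence degree at least $d$ over $\mathbb C(z)$.

Since $F$ has $d$ generators, $e^{g_1},\dots,e^{g_d}$ are algebraically independent over $\mathbb C(z)$. Distinct elements $h\in G$ give distinct Laurent monomials $e^h$ in these generators. It follows that

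$$\text{the series } z^ke^h\quad(k\ge1,\ h\in G)\ \text{ are linearly independent over }\mathbb C.\tag{9}$$

*Step 2: the average determines its terms.* Partition each $X_i$ according to the series $f_\xi$, and let $C_i$ be the cell of $x_i$. Let $W_j$ be the complex span of the series $z^{k(j,s)}e^h$ over all $s$ and $h$. Equation (8) gives $f_\xi\in W_j$ for $\xi\in X_j$. Different players use different exponents, so by (9) the sum of the spaces $W_j$ is direct.

If $h_i(y)=h_i(y')$, then $\sum_{j\ne i}(f_{y_j}-f_{y'_j})=0$, and so each term vanishes. The converse is immediate. Therefore $h_i(x_{-i})$ and $C_{-i}$ determine each other.

*Step 3: stability.* Let $\xi,\xi'\in X_i$ satisfy $f_\xi=f_{\xi'}$. By (9), the coefficients in their expansions (8) agree. By Step 2, this says that

$$P(\theta,C_{-i}\mid x_i=\xi)=P(\theta,C_{-i}\mid x_i=\xi').$$

The partitions are thus stable, and by Lemma 1 they refine the hierarchy partitions.

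*Step 4: random weights.* If $\xi,\xi'\in X_i$ have different hierarchies, Step 3 gives $f_\xi\ne f_{\xi'}$. These series then differ at some real $z\in(0,1/6)$. Hence $\alpha_\xi-\alpha_{\xi'}$ is a real analytic function on $(0,1/6)^{MN}$ that is not identically zero, and its zero set has Lebesgue measure zero. There are only finitely many pairs of signals. QED.

*Proof of Theorem 1:*

Take weights outside the null set of Lemma 3. An equilibrium was exhibited in Lemma 2. By that lemma, rationalizable players guess $\alpha_{x_j}$. By Lemmas 2 and 3, seeing the others' guesses is then the same as seeing $T_{-i}$. Player $i$'s posterior after publication is therefore $\pi$, by Lemma 1. Each announcement that can occur has positive probability, and the posterior is the unique minimizer of expected quadratic loss. Hence $b_i=\pi$. QED.

*Proof of the Corollary:*

In case (a), $T$ determines $x$. For the other cases, Lemma 1 gives

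$$E[p^*\mid x_i,T]=\pi\quad\text{for every } i.\tag{10}$$

In case (c), apply the definition to the distribution of $x$ given a value of $T$. By (10), $p^*$ is constant under this distribution, and so equals $\pi$.

In case (b), we first check that $p^*$ and $\pi$ have the same support. If $p^*(s)>0$ then $\pi(s)>0$, since $\pi$ is an average of $p^*$. If $p^*(s)=0$, then $\phi_i(x_i,s)=0$ for some $i$. This gives $P(s\mid x_i)=0$, and so $\pi(s)=0$ by (10).

Next, (10) implies that $E\langle p^*-\pi,v\rangle=0$ for every vector $v$ that is a function of $(x_i,T)$. Apply this to each $\log\phi_i(x_i,\cdot)$ and to $\log\pi$, replacing $\log0$ by $0$. The term $\log\psi(x)$ contributes nothing, because $p^*$ and $\pi$ both sum to one on their common support. We obtain

$$E\sum_{s:\,\pi(s)>0}\big(p^*(s)-\pi(s)\big)\big(\log p^*(s)-\log\pi(s)\big)=0.$$

Every term is nonnegative, so $p^*=\pi$.

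For the last statement, let $\Delta=E[\theta\mid x]-E[\theta\mid T]$. By (10), $\Delta$ is orthogonal to each $u_i(x_i)$ and to $E[\theta\mid T]$. It is therefore orthogonal to itself. QED.

*Lemma 4:* Restrict the guesses to $\{0,\delta,2\delta,\dots,1\}$, where $1/\delta$ is an integer. Let $\gamma$ be the smallest value of $|\alpha_\xi-\alpha_{\xi'}|$ over pairs of signals of one player with different hierarchies, with $\gamma=\infty$ if there is no such pair. Equilibria exist. If $2\delta<\gamma$, then in every equilibrium each bet has expected loss at most that of $\pi$, for every proper loss. The probability that $2\delta<\gamma$ tends to one as $\delta\to0$.

Proof:

The guessing game is now finite and has an equilibrium, which we complete with posterior bets. In any equilibrium, each guess used is a grid point nearest to the conditional expectation of the target. The argument of Lemma 2 therefore gives $D\le D/2+\delta/2$, that is, $D\le\delta$.

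If $2\delta<\gamma$, each guess determines its author's hierarchy. Each bet is then a posterior given information that includes $T$, and properness gives the comparison. The last claim holds because $\gamma>0$ almost surely, by Lemma 3. QED.

## Appendix II

*Proof of Theorem 2:*

(i) Payoffs in a mechanism depend on the strategies and on the state. Consider the finite Bayesian game in which each player observes only $T_i$. It has an equilibrium by Nash's theorem. Let the players use these strategies in the original game.

By stability, a player with signal $x_i$ faces the same distribution of the state and the others' strategies as a player who knows only $T_i$. So this is still an equilibrium. Its forecast is independent of $\theta$ given $T$, and by properness its expected loss is at least that of $\pi$. The same argument applies to any infinite mechanism that has an equilibrium when only the $T_i$ are observed.

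(ii) Take two states and independent uniform signals in $\{1,\dots,K\}$, with $K>2d$. Let $P(\theta=1\mid x)=A_{x_1x_2}$ for a matrix $A\in(0,1)^{K\times K}$. For almost every $A$, the row averages are distinct and so are the column averages. Case (a) of the Corollary then gives $\pi=p^*$.

Fix the mechanism's random parameter. A pair of pure strategies is a point of $\mathbb R^{2Kd}$, and the resulting matrix of forecasts is a locally Lipschitz function of that point. Since $2Kd<K^2$, the attainable matrices form a null set.

Mixed strategies attain no further matrices. If they produce $A$ with probability one, draw a message independently for every signal. The resulting pure strategies produce $A$ almost surely. By Fubini's theorem, almost every $A$ is unattainable for almost every value of the parameter.

(iii) We use a chain similar to the example of slow agreement in [7]. The signals lie in $\{1,\dots,L\}$, with $L>k+1$. The $2L-1$ profiles $(t,t)$ and $(t+1,t)$ are equally likely, and $\theta=1+x_1-x_2\in\{1,2\}$. By the last statement of the Corollary, $\pi$ has mean $\theta$. As there are only two states, $\pi=e_\theta$.

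View the $2L$ signals as the vertices of a path whose edges are the profiles. The states alternate along the edges. We claim that all signals of a player at distance at least $k$ from both ends are equivalent at order $k$. This is trivial for $k=0$. A signal at distance at least $k+1$ gives probability $1/2$ to each state, and both its neighbors are at distance at least $k$. The claim follows by induction.

After $k$ edges are deleted at each end, a forecast based on beliefs of order at most $k$ is therefore the same on all remaining edges, for any fixed outcome of its own randomization. These edges include $L-k-1$ disjoint pairs with opposite states. Every forecast $b$ satisfies $\|b-e_1\|^2+\|b-e_2\|^2\ge1$. The expected loss is thus at least

$$\frac{L-k-1}{2L-1},$$

which tends to $1/2$ as $L\to\infty$. QED.

## Appendix III

*Proof of Theorem 3:*

We treat a player's private randomization as part of his signal, which leaves $p^*$ unchanged. The integrability assumption makes all the expectations below finite.

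Fix an equilibrium, a player $i$, a state $s$ and a bounded measurable function $\eta(x_i)$. The player may multiply $r_{is}$ by $e^{t\eta(x_i)}$ and renormalize. The derivative of $\log q(\theta)$ with respect to $t$ is bounded, so we may differentiate under the expectation. Optimality at $t=0$ gives

$$E\big[\eta(x_i)\,(\mathbf 1\{\theta=s\}-q(s))\big]=0.$$

Hence $E[e_\theta-q\mid x_i]=0$ for every $i$.

The vector $\log q-\log q'$ equals $\sum_i(\log r_i-\log r'_i)$ plus a multiple of the all-ones vector. The $i$-th summand is a function of $x_i$, and the coordinates of $e_\theta-q$ sum to zero. Therefore $E\langle e_\theta-q,\ \log q-\log q'\rangle=0$, and

$$E\,KL(p^*,q')-E\,KL(p^*,q)=E\langle e_\theta,\log q-\log q'\rangle=E\langle q,\log q-\log q'\rangle=E\,KL(q,q').$$

This is (6). If $q'$ also comes from an equilibrium, exchanging the roles of $q$ and $q'$ shows that $q=q'$ almost surely.

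All players have the same payoff, so any strategies that minimize the expected logarithmic loss form an equilibrium. With finite signal sets, the functions $\log q$ on the possible profiles, taken modulo multiples of the all-ones vector, form a finite-dimensional linear space. If $p^*>0$, the loss is continuous on this space and tends to infinity with the norm. A minimizer therefore exists.

If the posterior factorizes as stated, the reports $r_i\propto\phi_i(x_i,\cdot)$ give $q=p^*$. This minimizes the loss, so it is the forecast of an equilibrium and hence of all of them. QED.
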